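\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,fullpage}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{label=(\roman*)}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\newcommand\BBC{{\mathbb C}}
\newcommand\BBH{{\mathbb H}}
\newcommand\GU{\operatorname{GU}}
\newcommand\SU{\operatorname{SU}}
\newcommand\SL{\operatorname{SL}}
\newcommand\diag{\operatorname{diag}}
\newcommand\bfi{\mathbf{i}}
\newcommand\bfj{\mathbf{j}}
\newcommand\sC{\mathsf C}
\newcommand\sD{\mathsf D}
\newcommand\sT{\mathsf T}
\newcommand\sO{\mathsf O}
\newcommand\sI{\mathsf I}
\newcommand\Sym{\mathfrak S}
\newcommand\Alt{\mathfrak A}
\renewcommand\phi{\varphi}
\renewcommand\epsilon{\varepsilon}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
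\newtheorem{remark}[equation]{Remark}

\begin{document}

\title{On Complements of Parabolic Subgroups of Quaternionic Reflection Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
R\"ohrle and Schmitt determined which parabolic subgroups of an irreducible quaternionic reflection group have a complement in their normalizer. We give a short proof of their theorem. The infinite family of exceptions comes from a dimension count for powers of the quaternion group. The families of rank 2 need no enumeration of conjugacy classes. For the thirteen exceptional groups, the machine search for complements is replaced by arguments that can be checked by hand.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Howlett \cite{How80} showed that a parabolic subgroup $P$ of a finite Coxeter group $G$ has a complement in $N_G(P)$, namely the stabilizer of a set of simple roots of $P$. Muraleedaran and Taylor \cite{MT18} obtained complements for all complex reflection groups. Over the quaternions complements can fail to exist, and R\"ohrle and Schmitt found all the failures. The purpose of this note is a shorter proof of their result.

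\begin{theorem}[{\cite[Thm.~1.1]{RS26}}]\label{thm:main}
A parabolic subgroup $P$ of an irreducible quaternionic reflection group $G$ has no complement in $N_G(P)$ if and only if, up to conjugacy, one of the following holds.
\begin{enumerate}
\item\label{main:1} $G=G_n(K,H)$, where $(K,H)$ is $(\sO,\sT)$ or one of $(\sD_d,\sC_d)$, $(\sD_d,\sC_{2d})$, $(\sD_d,\sD_{d/2})$ with $d$ even, and $P=P_\lambda$ for a partition $\lambda$ of some $m<n$ with more than $n-m$ odd parts.
\item\label{main:2} $(G,P)$ is one of
\[(W(Q),G(4,2,2)),\quad (W(R),\sC_2),\quad (W(S_3),\sC_2),\quad (W(U),\sC_2^2),\quad (W(U),\sC_2^3).\]
\end{enumerate}
\end{theorem}

The proof in \cite{RS26} lists the conjugacy classes of parabolic subgroups family by family, obtains \ref{main:1} by following cycle structures in a wreath product, and treats the exceptional groups by computer, with one pair also done by hand. Here \ref{main:1} follows from the fact that a faithful complex representation of $Q_8^p$ has dimension at least $2p$. In rank 2 we use only the shape of the groups in the infinite families, and not their parameters. In the exceptional groups, most complements arise as point stabilizers for an action of $N_G(P)$ on a set that $P$ permutes regularly. Four of the five pairs in \ref{main:2} have a common cause: $P$ is abelian and meets the commutator subgroup of its centralizer.

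\begin{remark}
Like \cite{RS26}, we rely on Cohen's classification \cite{Coh80}, on \cite{MT18} for complex groups, and on \cite{BST23}. From \cite{BST23} we take the types of the maximal parabolic subgroups of seven groups, which were found there by computer. The data we quote on the exceptional groups are stated in Section~\ref{sec:prim} and contain no information on complements. We do not recover the tables of conjugacy classes and complements that \cite{RS26} provides in addition to Theorem~\ref{thm:main}.
\end{remark}

\begin{remark}
Finding complements as stabilizers goes back to \cite{How80} and \cite{MT18}. From \cite{RS26} we keep the following ideas, all proved again below: the criterion \eqref{eq:phi} together with its solutions, the use of a lift of $\phi$ in Proposition~\ref{prop:ranktwo}, and the adjunction of an element of square $-1$ in Proposition~\ref{prop:EH}. The models in Section~\ref{sec:models} spell out group structures already identified by Cohen.
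\end{remark}

Section~\ref{sec:prelim} contains the splitting criteria and recalls the classification. The remaining sections go through its cases, and Theorem~\ref{thm:main} is the combination of Theorem~\ref{thm:imprim} with Propositions~\ref{prop:ranktwo}, \ref{prop:EH}, \ref{prop:OP} and \ref{prop:high}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Parabolic subgroups}
Let $V=\BBH^n$, a right vector space over the quaternions with its standard Hermitian form. A \emph{reflection} is a unitary map of finite order whose fixed space is a hyperplane. The line orthogonal to this hyperplane is its \emph{root line}. A \emph{quaternionic reflection group} is a finite group $G\le\GU_n(\BBH)$ generated by reflections. Equivalently, it is a finite symplectic group on $V|_\BBC=\BBC^{2n}$ generated by elements with fixed spaces of codimension 2.

A \emph{parabolic subgroup} of $G$ is the pointwise stabilizer of a subspace. Throughout, $P$ is a parabolic subgroup, $U$ is its fixed space and $N=N_G(P)$. Thus $N$ is the setwise stabilizer of $U$, and $P$ is the kernel of its action on $U$. We always assume $1\ne P\ne G$, so $n\ge2$. We write $X'$ for the commutator subgroup of a group $X$.

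\subsection{Splitting criteria}
For finite groups $A\trianglelefteq B$, we say that $(B,A)$ \emph{splits} if $A$ has a complement in $B$.

\begin{lemma}\label{lem:tools}
Let $A\trianglelefteq B$ be finite groups.
\begin{enumerate}
\item\label{frattini} Let $B$ act on a set $\Omega$ on which $A$ is transitive, and let $x\in\Omega$. If $(B_x,A_x)$ splits, so does $(B,A)$. In particular, $(B,A)$ splits if $A$ acts regularly.
\item\label{index} Let $B_0\le B$ have index $2$, with $A\not\le B_0$. If $(B_0,A\cap B_0)$ splits, so does $(B,A)$.
\item\label{pullback} Let $f:B\to L$ be a homomorphism that is injective on $A$. If $f(A)$ has a complement in $N_L(f(A))$, then $(B,A)$ splits.
\item\label{commutator} If $A$ is abelian and $A\cap C_B(A)'\ne1$, then $(B,A)$ does not split.
\end{enumerate}
\end{lemma}
\begin{proof}
In \ref{frattini} we have $B=AB_x$, so a complement of $A_x$ in $B_x$ is one of $A$ in $B$. Part \ref{index} is the case $\Omega=B/B_0$. For \ref{pullback}, take the preimage of the given complement. In \ref{commutator}, a complement $C$ would give $C_B(A)=A\times C_C(A)$, and so $C_B(A)'\le C$.
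\end{proof}

\begin{lemma}\label{lem:swap}
Let $\Omega\subseteq G$ be a set of $|P|$ elements, each mapping $U$ onto $U^\perp$. If $\Omega$ is stable under conjugation by $N$, then $(N,P)$ splits.
\end{lemma}
\begin{proof}
An element of $P$ that commutes with some $f\in\Omega$ fixes $U$ and $fU=U^\perp$ pointwise, so it is trivial. Hence $P$ acts regularly on $\Omega$.
\end{proof}

\subsection{The Kleinian groups}
Up to conjugacy, the finite subgroups of $\BBH^\times$ are the cyclic groups $\sC_d=\langle\zeta_d\rangle$, the binary dihedral groups $\sD_d=\langle\zeta_{2d},\bfj\rangle$ of order $4d$, and the groups $\sT$, $\sO$, $\sI$, whose quotients by $\{\pm1\}$ are $\Alt_4$, $\Sym_4$, $\Alt_5$. We also write $Q_8$ for $\sD_2$. A non-cyclic Kleinian group $K$ is of one of two kinds.
\begin{enumerate}[(K1)]
\item\label{K1} $K$ is $\sD_d$ with $d$ odd, $\sT$ or $\sI$. Then $K'$ has a complement in $K$, cyclic of order 4, 3 or 1, respectively.
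\item\label{K2} $K$ is $\sD_d$ with $d$ even, or $\sO$. Then $K$ is generated by subgroups isomorphic to $Q_8$. For $\sD_d$ take the groups $\langle\bfi,\zeta_{2d}^a\bfj\rangle$, and note that $\sO$ is generated by copies of $\sD_4$. Hence $-1\in K'$, and $K/K'$ has exponent 2.
\end{enumerate}

\subsection{The classification}
Let $K$ be a Kleinian group and $K'\le H\le K$. We view $K\wr\Sym_n$ as a group of monomial matrices. Multiplying the non-zero entries gives a homomorphism
\[\delta:K\wr\Sym_n\to K/H,\]
whose kernel is denoted by $G_n(K,H)$. For $n\ge3$, the group $G_n(K,K')$ is generated by its non-diagonal reflections, and these form one conjugacy class. Indeed, conjugating $(1\,2)$ by $\diag(x,1,x^{-1})$ gives $\diag(x,x^{-1},1)(1\,2)$, and the commutator of $\diag(x,x^{-1},1)$ and $\diag(y,1,y^{-1})$ is $\diag([x,y],1,1)$.

\begin{theorem}[{\cite[Thms.~2.2, 2.9, 3.6, 4.2]{Coh80}}]\label{thm:cohen}
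An irreducible quaternionic reflection group of rank $n\ge2$ is either conjugate to a complex reflection group, or irreducible on $V|_\BBC$ and conjugate to one of the following.
\begin{enumerate}[(a)]
\item\label{type:a} A group $G_n(K,H)$ with $K$ non-cyclic.
\item\label{type:b} A group $G(K,H,\phi)=\{\diag(x,y)\mid x,y\in K,\ \phi(xH)=yH\}\rtimes\Sym_2$, where $K/H$ is a non-abelian quotient of a Kleinian group and $\phi$ is an automorphism of $K/H$ with $\phi^2=1$.
\item\label{type:c} A group $H\rtimes\langle s\rangle$, where $H\le\GU_2(\BBC)$ is primitive and $s=\begin{psmallmatrix}0&-\bfj\\\bfj&0\end{psmallmatrix}$.
\item One of the primitive groups $W(O_i)$, $W(P_i)$ of rank $2$, $W(Q)$, $W(R)$ of rank $3$, $W(S_i)$, $W(T)$ of rank $4$, and $W(U)$ of rank $5$, where $i=1,2,3$.
\end{enumerate}
\end{theorem}

Cohen also allows $K/H$ to be abelian in \ref{type:b}. But $\phi$ inverts a generating set of $K/H$, so the group is then $G_2(K,H)$. The corrections in \cite{Tay25,Wal25} concern the lists of parameters in \ref{type:b} and \ref{type:c}, which we do not use.

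By \cite{MT18}, every parabolic subgroup of a complex reflection group has a complement in its normalizer. Extending scalars to $\BBH$ creates no new parabolic subgroups, since a complex matrix fixes $u+w\bfj$ with $u,w\in\BBC^n$ exactly when it fixes $u$ and $w$. So only the groups (a)--(d) remain. Complex reflection groups are named as in \cite{ST54}.

\section{Imprimitive groups}\label{sec:imprim}

\subsection{The groups \texorpdfstring{$G_n(K,H)$}{Gn(K,H)}}
Let $G=G_n(K,H)$ be of type \ref{type:a}. For a partition $\lambda=(\lambda_1,\lambda_2,\dots)$ of $m\le n$, put $q=n-m$ and
\[P_\lambda=G_q(K,H)\times\Sym_\lambda,\qquad \Sym_\lambda=\Sym_{\lambda_1}\times\Sym_{\lambda_2}\times\cdots,\]
where $\Sym_\lambda$ permutes the last $m$ coordinates within consecutive blocks.

We may assume that $P=P_\lambda$. Indeed, $P$ is the stabilizer of a generic vector $v\in U$. An element of $K\wr\Sym_n$, a group in which $G$ is normal, moves the zero coordinates of $v$ to the front and makes coordinates in the same $K$-orbit equal and adjacent. The new vector has a stabilizer of the form $P_\lambda$. If $q>0$, we can multiply this element by some $\diag(x,1,\dots,1)$ to make it lie in $G$.

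The pairs in Theorem~\ref{thm:main}\,\ref{main:1} are, up to conjugacy, those with $K$ of kind \ref{K2} and $H\ne K$.

\begin{theorem}\label{thm:imprim}
Let $p$ be the number of odd parts of $\lambda$. Then $(N,P_\lambda)$ does not split if and only if $K$ is of kind \ref{K2}, $H\ne K$ and $0<q<p$.
\end{theorem}
\begin{proof}
Let $\lambda$ have $b_k$ parts equal to $k$, and put $\Gamma=\prod_k K\wr\Sym_{b_k}$. For $\gamma=(\gamma_k)\in\Gamma$, let $\iota(\gamma)\in K\wr\Sym_m$ be obtained by replacing each entry $x$ of $\gamma_k$ by the block $xI_k$. Then $\delta\iota(\gamma)=\prod_k\delta(\gamma_k)^k$. As $H\ne1$, the space $U$ consists of the vectors that vanish in the first $q$ coordinates and are constant on each block. Its stabilizer is
\[N=\{\diag(A,\iota(\gamma)\sigma)\mid A\in K\wr\Sym_q,\ \gamma\in\Gamma,\ \sigma\in\Sym_\lambda,\ \delta(A)\,\delta\iota(\gamma)=1\}.\]
If $q=0$, the elements with $\sigma=1$ form a complement. Let $q>0$. Then $N/P\cong\Gamma$, and a complement exists if and only if there is a homomorphism $\phi:\Gamma\to K\wr\Sym_q$ with
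\begin{equation}\label{eq:phi}
\delta\phi(\gamma)=\prod_k\delta(\gamma_k)^{-k}.
\end{equation}
Indeed, the first block of a section $\Gamma\to N$ is such a map, and conversely $\gamma\mapsto\diag(\phi(\gamma),\iota(\gamma))$ is a section.

If $H=K$, take $\phi=1$. If $K$ is of kind \ref{K1}, let $\theta:K\wr\Sym_m\to K/K'\to K$ be the product of the entries followed by a section, and take $\phi(\gamma)=\diag(\theta\iota(\gamma)^{-1},1,\dots,1)$. Now let $K$ be of kind \ref{K2} and $H\ne K$. If $p\le q$, let $\phi(\gamma)$ be block diagonal, with the blocks $\gamma_k$ for $k$ odd and $I_{q-p}$. This satisfies \eqref{eq:phi} because $K/H$ has exponent 2.

Conversely, suppose that $\phi$ exists. An element $A\in K\wr\Sym_q$ with $A^2=1$ has $\delta(A)=1$, since its non-zero entries equal $\pm1\in H$ or come in pairs $x,x^{-1}$. By \ref{K2}, there are a subgroup $Q\cong Q_8$ of $K$ and an element $\xi\in Q\setminus H$. The odd parts of $\lambda$ give a subgroup $Q^p\le\Gamma$. For $\xi$ in any one of its factors, \eqref{eq:phi} gives $\delta\phi(\xi)\ne1$, and so $\phi(\xi^2)\ne1$. Thus the centre of each of the $p$ factors acts non-trivially on $\BBH^q=\BBC^{2q}$. An irreducible representation of $Q^p$ on which exactly $a$ of these centres act non-trivially has dimension $2^a\ge2a$. Summing over the constituents of $\BBC^{2q}$ gives $2q\ge2p$.
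\end{proof}

\subsection{The remaining imprimitive groups in rank 2}

\begin{prop}\label{prop:ranktwo}
If $G=G(K,H,\phi)$ is of type \ref{type:b}, then $(N,P)$ splits.
\end{prop}
\begin{proof}
If the line $U$ is not a coordinate axis, then $P$ meets the diagonal subgroup trivially and Lemma~\ref{lem:tools}\,\ref{index} applies. Otherwise we may assume that $P=1\times H$, so that $H\ne1$ and $N$ is the diagonal subgroup. The graph of any endomorphism of $K$ that lifts $\phi$ is then a complement. We show that every automorphism of $K/H$ lifts.

If $K$ is $\sT$, $\sO$ or $\sI$, then $K/H$ is $\Sym_3$, $\Sym_4$, $\Alt_4$ or $\Alt_5$. The automorphisms of the first two groups are inner, those of $\Alt_4$ come from conjugation in $\sO$, and those of $\Alt_5$ lift to its universal central extension $\sI$.

Let $K=\sD_d$ and $\zeta=\zeta_{2d}$. As $K/H$ is non-abelian, $H$ is a subgroup of $\langle\zeta\rangle$ of index $e\ge3$. Suppose that $\phi$ preserves $\langle\zeta\rangle/H$. Then $\phi(\zeta H)=\zeta^aH$ and $\phi(\bfj H)=\zeta^b\bfj H$ with $a$ prime to $e$. Adding $e$ if necessary, we make $a$ odd. Then $\zeta^a$ and $\zeta^b\bfj$ satisfy the defining relations $x^d=y^2$, $yxy^{-1}=x^{-1}$ of $K$, so they define a lift. Suppose instead that $\phi$ does not preserve $\langle\zeta\rangle/H$. All elements of $K\setminus\langle\zeta\rangle$ have square $-1$, so $e=4$ and $-1\notin H$. Then $|H|$ is odd and $|K/H|=8$. A Sylow 2-subgroup gives a section $K/H\to K$, and hence a lift.
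\end{proof}

\section{Primitive groups with imprimitive complexification}

\begin{prop}\label{prop:EH}
If $G=H\rtimes\langle s\rangle$ is of type \ref{type:c}, then $(N,P)$ splits.
\end{prop}
\begin{proof}
Modulo its scalars, $H$ is $\Alt_4$, $\Sym_4$ or $\Alt_5$. So $H'\le\SU_2(\BBC)$ has even order, and $-1\in H$. Multiplying out gives $sxs^{-1}=\det(x)^{-1}x$ for $x\in\GU_2(\BBC)$.

If $P\cap H=1$, apply Lemma~\ref{lem:tools}\,\ref{index}. Otherwise $U$ is spanned by a complex vector, and after a complex unitary change of basis it is the second coordinate axis. Then $N_0=N\cap H$ consists of matrices $\diag(\alpha,\beta)$, and any $t\in N\setminus N_0$ has the form $\diag(\alpha\bfj,\beta\bfj)$, with $\alpha,\beta\in\BBC$ of norm 1. Hence $P\le N_0$, $t^2=-1$, and $t$ inverts $N_0$. It suffices to find a complement $C_0$ of $P$ in $N_0$ with $-1\in C_0$, for then $C_0$ or $C_0\cup C_0t$ is a complement in $N$.

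The character $\rho(\diag(\alpha,\beta))=\alpha/\beta$ of $N_0$ is injective on $P$, and its kernel is the group of scalars in $H$. So its image has order at most 5. If $\rho(P)=\rho(N_0)$, take $C_0=\ker\rho$. If not, these two groups have orders 2 and 4, and $P$ is generated by $r=\diag(-1,1)$. Suppose that $r=\pm x^2$ with $x\in N_0$. Then one of $\pm x$, $\pm sxs^{-1}$ equals $\diag(\pm\bfi,1)$, which contradicts $|P|=2$. Hence the abelian group $N_0$ has a subgroup $C_0$ of index 2 that contains $-1$ but not $r$.
\end{proof}

\section{Primitive groups with primitive complexification}\label{sec:prim}

We repeatedly use the extraspecial group $E_0=G_2(\sD_2,\sC_2)$ of order 32. Its ten reflections are $\pm\diag(1,-1)$ and $\begin{psmallmatrix}0&x\\x^{-1}&0\end{psmallmatrix}$ for $x\in Q_8$. They form five pairs $\pm v_1,\dots,\pm v_5$, and $v_iv_j=-v_jv_i$ for $i\ne j$. The centralizer of $E_0$ in $\GU_2(\BBH)$ is $\{\pm1\}$, so $v_1\cdots v_5=\pm1$.

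\subsection{The groups of rank 2}
We quote the following from \cite[Sect.~4]{Coh80}; for the second item see also \cite[Sects.~2--4]{BW25}.
\begin{itemize}
\item $W(O_1)\cong\SL_2(5)$ and $W(O_2)\cong\SL_2(9)$, and $W(O_2)$ has index 2 in $W(O_3)$.
\item $W(P_1)$, $W(P_2)$ and $W(P_3)$ contain $E_0$ as a normal subgroup. They permute its five pairs of reflections as the dihedral group of order 10, as $\Alt_5$ and as $\Sym_5$. The parabolic subgroups of rank 1 containing some $\pm v_i$ have order 4, 8 and 8, respectively. The only other ones are generated by involutions in $W(P_3)$ outside its subgroup $W(P_2)$ of index 2.
\end{itemize}

\begin{prop}\label{prop:OP}
If $G$ is $W(O_i)$ or $W(P_i)$, then $(N,P)$ splits.
\end{prop}
\begin{proof}
Let $G=W(O_i)$. By Lemma~\ref{lem:tools}\,\ref{index}, we may replace $(N,P)$ by a pair in which $P$ lies in $\SL_2(5)$ or $\SL_2(9)$. The only involution of these groups is $-1$. So $P$ has odd order, and it is cyclic as it embeds in $\BBH^\times$. By Gasch\"utz's theorem \cite{Gas52}, an abelian normal subgroup $P$ of $N$ has a complement if $P\cap S$ has one in $S$ for every Sylow subgroup $S$ of $N$. This holds here, because the Sylow subgroups of odd order are elementary abelian.

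Let $G=W(P_i)$. By Lemma~\ref{lem:tools}\,\ref{index} we may assume that $v_1\in P$. The eight reflections $\pm v_2,\dots,\pm v_5$ interchange the eigenspaces $U$ and $U^\perp$ of $v_1$, and $N$ permutes them. For $W(P_1)$, the group $N$ preserves a set of four of them, since it acts on the pairs through a group of order at most 2. Now apply Lemma~\ref{lem:swap}.
\end{proof}

\subsection{The groups of rank at least 3}
From now on $G$ is one of the seven groups in Table~\ref{tab}. By \cite[Sect.~4]{Coh80}, $G$ contains $-1$, its reflections form a single class of $\nu$ involutions, $|G|$ and $\nu$ are as in the table, and
\[W(Q)\cong\langle-1\rangle\times\SU_3(3),\qquad W(U)\cong\langle-1\rangle\times\SU_5(2).\]
By \cite[Sect.~7.2]{BST23}, the types of the maximal parabolic subgroups are those in the last two columns. Here $\Sym_3=G(3,3,2)$ and $\Sym_4=G(2,2,3)$.

\begin{table}[ht]
\caption{The exceptional groups of rank at least 3.}\label{tab}
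\footnotesize\def\arraystretch{1.2}
\begin{tabular}{c|r|r|r||c|l}
$G$&$|G|$&$\nu$&$|K_G|$&root stabilizer&other maximal parabolic subgroups\\\hline
$W(Q)$&12096&63&12&$G(4,2,2)$&$\Sym_3$\\
$W(R)$&1209600&315&120&$E_0$&$\Sym_3$, $G(5,5,2)$\\
$W(S_1)$&6912&36&24&$\sC_2^3$&$\Sym_4$, $G(3,3,3)$\\
$W(S_2)$&82944&72&24&$G(2,1,3)$&$\sC_2\times\Sym_3$, $\Sym_4$, $G(3,3,3)$, $G(4,4,3)$\\
$W(S_3)$&3317760&180&24&$G_3(\sD_2,\sC_2)$&$\sC_2\times\Sym_3$, $\Sym_4$, $G(3,3,3)$\\
$W(T)$&2592000&180&120&$G_{23}$&$\sC_2\times\Sym_3$, $\sC_2\times G(5,5,2)$, $\Sym_4$,\\
&&&&&$G(3,3,3)$, $G(5,5,3)$\\
$W(U)$&27371520&165&24&$W(S_1)$&$\sC_2\times\Sym_4$, $\sC_2\times G(3,3,3)$, $\Sym_5$, $G(3,3,4)$
\end{tabular}
\end{table}

A group $P$ from the fifth column contains an element $z$ acting as $-1$ on $U^\perp$. Then $r=-z$ is a reflection in $G$ with root line $U$, and $N=C_G(r)$. We call these groups \emph{root stabilizers}; they are all conjugate. Let $K_G=C_G(r)/P$ be the Kleinian group induced on the root line. Its order $|G|/(\nu|P|)$ is recorded in the table.

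\subsection{Models in rank 4}\label{sec:models}
Let $K$ be $\sT$, $\sO$ or $\sI$, viewed in $\SU_2(\BBC)$. Then $G_3(K,K')$ acts on $\BBC^2\otimes\BBC^2\otimes\BBC^2$, with $\diag(x,y,z)$ acting as $x\otimes y\otimes z$ and $\Sym_3$ permuting the factors. Let $G[K]$ be the image, let $\pi:G[K]\to\Sym_3$ be the natural map, and put $t=(1\,2)$.

\begin{lemma}\label{lem:tensor}
The groups $G[\sT]$, $G[\sO]$, $G[\sI]$ are $W(S_1)$, $W(S_2)$, $W(T)$. The map $\pi$ sends reflections to transpositions, and the reflections over $t$ are the elements $(x\otimes x^{-1}\otimes1)t$ with $x\in K$.
\end{lemma}
\begin{proof}
The tensor cube of the symplectic form on $\BBC^2$ is an invariant symplectic form, and $t$ is a reflection with root line $\Lambda^2\BBC^2\otimes\BBC^2$. Its conjugates generate $G[K]$, and the subgroup $Q_8\otimes Q_8\otimes Q_8$ is irreducible on $\BBC^8$. The kernel of the action has order 4, so $|G[K]|=\frac32|K|^2|K'|$. Now $|G[\sT]|=2^83^3$, whereas $2^9$ divides the order of each group of type \ref{type:a} and rank 4. So $G[\sT]$ is primitive, and so are $G[\sO]$ and $G[\sI]$, which contain it. The orders identify the three groups. The last assertion holds because all reflections are conjugate to $t$.
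\end{proof}

Hence every $G$ other than $W(R)$ and $W(S_3)$ has a \emph{sign character} $\epsilon$, equal to $-1$ on all reflections. It is $\operatorname{sgn}\circ\pi$ for $G[K]$, and the projection to $\langle-1\rangle$ for $W(Q)$ and $W(U)$.

Let $E$ be the extraspecial group of order $2^7$ formed by the block matrices $\begin{psmallmatrix}g&0\\0&\pm g\end{psmallmatrix}$ and $\begin{psmallmatrix}0&g\\\pm g&0\end{psmallmatrix}$ with $g\in E_0$. It is irreducible on $\BBC^8$, so its centralizer in $\GU_4(\BBH)$ is $\{\pm1\}$.

\begin{lemma}\label{lem:S3}
The group $G$ generated by $G_4(\sD_2,\sC_2)$ and the reflection $r_0$ of order $2$ with root $(1,1,1,1)$ is $W(S_3)$. It has $E$ as a normal subgroup and contains the matrices $xI_4$ with $x\in\sT$. Each reflection $r$ of $G$ lies in $C_G(r)'$.
\end{lemma}
\begin{proof}
The group $G$ is generated by $r_0$, $\Sym_4$ and the matrices $\diag(x,x,1,1)$ with $x\in Q_8$. The last of these normalize $E$, by its block form. The others lie in the real Weyl group of type $F_4$, which normalizes the group of real matrices in $E$. This group generates $E$ together with $Q_8I_4$. Hence $E\trianglelefteq G$, and $G$ is finite.

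The reflection $r=\diag(-1,1,1,1)$ is the commutator of $\diag(\bfi,\bfi,1,1)$ and $\diag(\bfj,1,\bfj,1)$, so $r\in C_G(r)'$. Consecutive lines among those spanned by $(1,0,0,0)$, $(1,1,1,1)$, $(1,\bfi,0,0)$ make an angle of $60^\circ$, so the corresponding reflections are conjugate. Therefore the conjugates of $r$ generate $G$, and $G$ is perfect. By Theorem~\ref{thm:cohen} and Lemma~\ref{lem:tensor}, it can only be $W(S_3)$.

Finally, $|\operatorname{Aut}E|=2^6|\mathrm O_6^-(2)|=3317760=|G|$, so $G$ has index at most 2 in the normalizer of $E$ in $\GU_4(\BBH)$. This normalizer contains $\sT I_4$, which has no subgroup of index 2.
\end{proof}

\subsection{Root stabilizers}

\begin{lemma}\label{lem:root}
Let $P$ be the root stabilizer belonging to a reflection $r$.
\begin{enumerate}
\item\label{root:1} If $G$ has rank at least $4$, then $(N,P)$ splits. We have $K_G\cong\sI$ for $W(T)$ and $K_G\cong\sT$ otherwise.
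\item\label{root:2} If $G=W(R)$, then $(N,P)$ splits and $r\in C_G(r)'$.
\item\label{root:3} If $G=W(Q)$, then $(N,P)$ does not split.
\end{enumerate}
\end{lemma}
\begin{proof}
\ref{root:1} It suffices to find a copy of $\sT$, or of $\sI$ for $W(T)$, that preserves a root line and acts faithfully on it. Such a subgroup has order $|K_G|$, so it is a complement. For $W(S_3)$ take $\sT I_4$. For $G[K]$ take the elements $x\otimes x\otimes x$ with $x$ in $\sT$ or $\sI$, respectively; they act as $x$ on $\Lambda^2\BBC^2\otimes\BBC^2$. For $W(U)$ take the subgroup just found in $W(S_1)\le W(U)$.

\ref{root:2} Here $P$ acts on $U^\perp$ as $E_0$, and $N$ permutes the pairs $\pm v_i$. Conjugation by $v_i$ changes the signs of the other four $v_j$, so $P$ induces all even sign changes. An element of $N$ that fixes every pair changes an even number of signs, as it fixes $v_1\cdots v_5$. Modulo $P$ it therefore acts trivially on $U^\perp$, so it lies in $P\times\langle r\rangle$. Thus the image of $N$ in $\Sym_5$ is $K_G/\{\pm1\}$, of order 60. It is $\Alt_5$, and $K_G\cong\sI$.

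Consequently $N$ permutes the sixteen sets $\{\epsilon_1v_1,\dots,\epsilon_5v_5\}$ with $\epsilon_i=\pm1$ and $(\epsilon_1v_1)\cdots(\epsilon_5v_5)=1$. The group $P$ is transitive on them with stabilizer $Z(P)=P'$. So the stabilizer $M$ of one such set in $N$ is a central extension of $\sI$ by $P'$. As $\sI$ is perfect with trivial Schur multiplier, $M=P'\times M'$. Hence $(N,P)$ splits by Lemma~\ref{lem:tools}\,\ref{frattini}, and $r\in M\le N'$.

\ref{root:3} The involution $-r$ lies in $\SU_3(3)$, so $N=\langle-1\rangle\times\GU_2(3)$ with $-r$ central in $\GU_2(3)$. A complement would be a Kleinian group of order 12, so it would contain an element $g$ of order 4 normalizing a subgroup of order 3. The normalizer of that subgroup in $\GU_2(3)$ is a Borel subgroup $\sC_3\rtimes\sC_8$, whose only involution is $-r$. Hence $g^2=-r\in P$, a contradiction.
\end{proof}

\subsection{The other parabolic subgroups}

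\begin{prop}\label{prop:high}
For $G$ in Table~\ref{tab}, the pair $(N,P)$ splits if and only if $(G,P)$ is not listed in Theorem~\ref{thm:main}\,\ref{main:2}.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:root} we may assume that $P$ is not a root stabilizer. It is a parabolic subgroup of one of the maximal ones in Table~\ref{tab}. Apart from $W(S_1)$, which has its own row, these are products of real and monomial groups, whose parabolic subgroups are read off from the Coxeter diagram or as in Section~\ref{sec:imprim}. This leaves the following six cases.

\smallskip\noindent\textbf{Case 1: $P=\sC_2$.}
If $G$ has a sign character, then $N\cap\ker\epsilon$ is a complement. For $W(R)$ and $W(S_3)$ there is none, by Lemma~\ref{lem:tools}\,\ref{commutator} together with Lemmas~\ref{lem:root}\,\ref{root:2} and~\ref{lem:S3}.

\smallskip\noindent\textbf{Case 2: $P=\sC_2^2$ or $\sC_2^3$ in $W(U)$.}
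Let $r_1,r_2$ be distinct reflections in $P$. The reflections of $P$ other than $r_1$ lie in the root stabilizer $G[\sT]$ of $r_1$. They commute, so they lie over a single transposition, say $t$. Then $1\otimes1\otimes Q_8$ centralizes $P$, and its commutator subgroup is $\langle-r_1\rangle$. So $-r_1\in C_G(P)'$, and likewise $-r_2\in C_G(P)'$. Hence $r_1r_2\in P\cap C_G(P)'$, and there is no complement.

\smallskip\noindent\textbf{Case 3: $P=\sC_2^2$ or $G(2,1,2)$ in $G[K]$.}
As $P$ is a 2-group generated by two reflections, we may assume that $P=\langle t,u\otimes u^{-1}\otimes1\rangle$ with $u\ne\pm1$. Then $\pi(N)=\langle t\rangle$, and by Lemma~\ref{lem:tools}\,\ref{index} we may intersect $N$ and $P$ with $\ker\pi$. In an eigenbasis $e_1,e_2$ of $u$ we have $U=\langle e_1\otimes e_1,e_2\otimes e_2\rangle\otimes\BBC^2$, so $x\otimes x^{-1}\otimes1\in P$ for all $x\in C_K(u)$. The projection of $\ker\pi$ to the first factor $K/\{\pm1\}\le\mathrm{SO}(3)$ therefore maps $P\cap\ker\pi$ isomorphically onto the group of all rotations in $K/\{\pm1\}$ about one axis. The normalizer of this group is either itself or the associated dihedral group, so Lemma~\ref{lem:tools}\,\ref{pullback} applies.

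\smallskip\noindent\textbf{Case 4: $P=E_0$ or $\sC_2^2$ in $W(S_3)$.}
If $P=E_0$, then $P$ lies in a root stabilizer, so we may assume that it is the copy of $E_0$ on the first two coordinates. The involutions in $E$ that map $U$ onto $U^\perp$ are the 32 matrices $\begin{psmallmatrix}0&g\\g^{-1}&0\end{psmallmatrix}$ with $g\in E_0$, and Lemma~\ref{lem:swap} applies.

The root stabilizer $G_3(\sD_2,\sC_2)$ of a reflection $r$ has a unique conjugacy class of three reflections, the diagonal ones. Let $\Omega_r$ be the set of the two cyclic orders on this class. Each $g\in G$ maps $\Omega_r$ to $\Omega_{grg^{-1}}$, and $r$ acts trivially on $\Omega_r$. Moreover,
\begin{equation}\label{eq:orient}
\text{if $\langle r,r'\rangle=\sC_2^2$ is parabolic, then the reflection $r'$ acts non-trivially on $\Omega_r$.}
\end{equation}
To see this, take $r=\diag(-1,1,1,1)$. Then $r'$ lies in the group $G_3(\sD_2,\sC_2)$ on the last three coordinates. It is not diagonal, since otherwise a copy of $E_0$ would have the same fixed space as $\langle r,r'\rangle$. So $r'$ transposes two of the three diagonal reflections.

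By \eqref{eq:orient}, a parabolic subgroup $P=\langle r,r'\rangle=\sC_2^2$ acts regularly on the four ways of choosing one element from each of $\Omega_r$ and $\Omega_{r'}$. As $N$ permutes these choices, $(N,P)$ splits.

\smallskip\noindent\textbf{Case 5: $P=L$ or $\sC_2\times L$,} where $L$ is one of $G(5,5,2)$, $\Sym_3$, $\Sym_4$, $\Sym_5$, $G(4,4,3)$, $G(5,5,3)$, $G(3,3,4)$.
The group $N$ normalizes $L$, which is generated by the non-central reflections of $P$. We give an $N$-stable set $\Omega$ of tuples of reflections on which $L$ acts regularly.

For $G(5,5,2)$, take the ten ordered pairs whose product is a rotation through $\pm2\pi/5$. The other groups are $G(e,e,k)=A\rtimes\Sym_k$ with $k\ge3$ and $\gcd(e,k)=1$. The diagonal subgroup $A$ is trivial or the largest normal $\ell$-subgroup for a prime $\ell$, so it is characteristic. Thus $N$ acts on $L/A=\Sym_k$ and permutes the transpositions, so it acts by inner automorphisms. Let $\Omega$ be the set of $(k-1)$-tuples of reflections with images $(a_1\,a_2),\dots,(a_{k-1}\,a_k)$ for some ordering $a_1,\dots,a_k$ of $1,\dots,k$. Then $|\Omega|=k!\,e^{k-1}=|L|$. The stabilizer in $L$ of the standard tuple is the centralizer of $\Sym_k$. It consists of the scalars $\zeta$ with $\zeta^e=\zeta^k=1$, so it is trivial.

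This settles $P=L$. For $P=\langle r'\rangle\times L$, Lemma~\ref{lem:tools}\,\ref{frattini} reduces us to the pair $(N_x,\langle r'\rangle)$ with $x\in\Omega$. This pair splits if $G$ has a sign character. Otherwise $G=W(S_3)$, since $W(R)$ has no such parabolic subgroup. Then $N_x$ centralizes a reflection $r\in L$, and $\langle r,r'\rangle$ is parabolic in $P$, hence in $G$. So $N_x$ acts on $\Omega_r$, and $\langle r'\rangle$ acts regularly by \eqref{eq:orient}.

\smallskip\noindent\textbf{Case 6: $P=L=G(3,3,3)$, or $P=\sC_2\times L$ in $W(U)$.}
Here $G$ has rank at least 4. The group $N$ permutes the nine reflections of $L$, and $L$ is transitive on them. If $r$ is one of them, then $C_L(r)=\langle r\rangle\times Z(L)$ is cyclic of order 6 and faithful on the root line of $r$. By Lemma~\ref{lem:tools}\,\ref{frattini} and \ref{index}, we may intersect $N$ and $P$ with $C_G(r)$, and then with $\ker\epsilon$ if $G\ne W(S_3)$. What is left of $P$ embeds in $K_G$. It is cyclic of order 6 if $G=W(S_3)$ or $P\ne L$, and of order 3 otherwise. In the first situation $K_G\cong\sT$ by Lemma~\ref{lem:root}\,\ref{root:1}, and $\sC_6$ is its own normalizer in $\sT$. In the second, the normalizer of $\sC_3$ in $\sT$ or $\sI$ has order 6 or 12, and a Sylow 2-subgroup is a complement. Lemma~\ref{lem:tools}\,\ref{pullback} completes the proof.
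\end{proof}

\end{document}
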